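# Unique factorization in Loday's arithmetree

Claude

*Autonomous unpublished manuscript*

**Abstract.** Loday defined an addition and a multiplication on groves of planar binary trees and of planar trees, and suggested that factorization into prime groves is unique. We solve this problem in both settings. Prime factorizations are unique up to commuting adjacent total groves and, in the planar case, adjacent corollas. We deduce that the binary groves form a *free* near-semiring, so the laws Loday found for $+$ and $\times$ are the only ones. We also give a presentation of the set operad of all binary groves. The results extend to homogeneous elements of the corresponding free algebras over any field.

## 1. Introduction

Let $Y_n$ and $T_n$ be the sets of planar binary trees and of planar trees with $n+1$ leaves. A binary (or planar) *grove* of degree $n\ge1$ is a nonempty subset of $Y_n$ (or $T_n$). Write $\mathbb Y$ and $\mathbb T$ for the sets of binary and planar groves.

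For planar trees $\xi=\xi^0\vee\dots\vee\xi^k$ and $\eta=\eta^0\vee\dots\vee\eta^l$, Loday [L] sets
$$
\begin{aligned}
\xi\dashv\eta&=\xi^0\vee\dots\vee(\xi^k+\eta),\qquad
\xi\vdash\eta=(\xi+\eta^0)\vee\dots\vee\eta^l,\\
\xi\perp\eta&=\xi^0\vee\dots\vee(\xi^k+\eta^0)\vee\dots\vee\eta^l .
\end{aligned}
$$
Here $\xi+\eta$ is the union of these three sets, and the one-leaf tree $|$ is neutral for $+$. In the binary case $k=l=1$ and $\perp$ is omitted. The operations extend to groves by unions.

Every tree of degree $n$ has a *universal expression* in $n$ copies of the tree $1$ of degree one, using $\dashv,\vdash,\perp$ [L, 4.5, 11.5]. The product $x\times y$ is obtained by substituting $y$ for $1$ in the universal expressions of the trees of $x$ and taking the union.

A *near-semiring* will mean a set with an associative operation $+$ and a monoid structure $(\times,1)$ such that
$$(x+y)\times z=x\times z+y\times z.$$
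Loday's main result [L, 6.7, 12.7] is that $\mathbb Y$ and $\mathbb T$ are near-semirings, in which the *total groves* $U_n$ (all trees of degree $n$) form a copy of the positive integers.

A grove other than $1$ is *prime* if it is not a product of two groves other than $1$. A grove is *additively irreducible* if it is not a sum of two groves.

### Previous results

Loday [L, 6.8] suggested that the ordered sequence of prime factors of a binary grove is unique. To our knowledge, the best result on this question is due to Bruno and Yasaki [BY]. They proved uniqueness for groves consisting of a single binary tree, noted the exception $U_m\times U_n=U_n\times U_m$, and reported computer experiments up to degree 12. They left the general case open. They also asked whether decompositions into additively irreducible groves are unique.

Under substitution of groves into universal expressions, $\mathbb Y$ and $\mathbb T$ are nonsymmetric set operads. Chapoton [C2] gave a presentation of the suboperad of $\mathbb Y$ generated by $\dashv,\vdash,+$. Chapoton, Hivert and Novelli [CHN] did the same for the suboperad of $\mathbb T$ generated by $\dashv,\vdash,\perp,+$.

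### New results

Let $C_n\in T_n$ be the corolla, the tree with one internal vertex.

**Theorem A.** *Any two prime factorizations of a binary grove are connected by exchanges of adjacent factors*
$$U_p\times U_\ell\leftrightarrow U_\ell\times U_p\qquad(p,\ell\text{ prime numbers}).$$
*The same holds for planar groves if one also allows $C_p\times C_\ell\leftrightarrow C_\ell\times C_p$.*

*Thus $(\mathbb Y,\times)$ is the free product of $(\mathbb N_{\ge1},\times)$ and a free monoid. Likewise $(\mathbb T,\times)$ is the free product of two copies of $(\mathbb N_{\ge1},\times)$ and a free monoid.*

Call a grove an *atom* if it is both prime and additively irreducible.

**Theorem B.** *The semigroups $(\mathbb Y,+)$ and $(\mathbb T,+)$ are free. Moreover, $\mathbb Y$ is the free near-semiring on its atoms. The near-semiring $\mathbb T$ is generated by its atoms subject only to the relations $C_p\times C_\ell=C_\ell\times C_p$ for prime numbers $p,\ell$.*

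Call a grove of degree at least 2 *indecomposable* if it is not a partial composite $f\circ_i g$ of two groves of degree at least 2.

**Theorem C.** *The set operad $\mathbb Y$ is generated by its indecomposable elements, subject only to the four relations*
$$
\begin{aligned}
(x\dashv y)\dashv z&=x\dashv(y+z),&\qquad (x\vdash y)\dashv z&=x\vdash(y\dashv z),\\
(x+y)\vdash z&=x\vdash(y\vdash z),& (x+y)+z&=x+(y+z).
\end{aligned}\tag{1}
$$

**Linear version.** We prove all three theorems over an arbitrary field $K$. Groves are replaced by the nonzero elements of $K[Y_n]$ or $K[T_n]$, $n\ge1$, up to scalars. These are the homogeneous elements of the free dendriform or tridendriform algebra on one generator. The sum of groves becomes the associative product, and the product of groves becomes substitution. Groves are the case $K=\mathbb F_2$.

### Methods

The central result is Theorem 4, which solves the equation $F\times G=F'\times G'$. Its form is modelled on Ritt's theory of polynomial decomposition [R].

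We represent trees by sets of words, using Cartesian trees [V] as in the realizations of [HNT, NT]. We then pass to rational generating functions, a version of the mould calculus of [C2, MNT]. The proof of Theorem C follows the pattern of modular decomposition [MR] and uses Chapoton's anticyclic structure [C1, C2]. That structure is the only result we use from outside [L].

## 2. Groves as functions

A *word* is a finite sequence $t$ of real numbers, and $\bar t$ denotes its minimum. The words $t+s$ and $Lt$ are formed entrywise. We write $\mathbb N=\{0,1,\dots\}$.

Define the *planar shape* $\tau(t)$ and the *binary shape* $\beta(t)$ recursively. The empty word has shape $|$.

- If deleting all occurrences of $\bar t$ cuts $t$ into $t^0,\dots,t^k$, put $\tau(t)=\tau(t^0)\vee\dots\vee\tau(t^k)$.
- If deleting the leftmost occurrence of $\bar t$ cuts $t$ into $t^0,t^1$, put $\beta(t)=\beta(t^0)\vee\beta(t^1)$.

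The maps $\tau:\mathbb N^n\to T_n$ and $\beta:\mathbb N^n\to Y_n$ are onto. They agree on words with distinct entries.

**Lemma 1.**

(a) *Two words of the same length have the same planar shape if and only if, on every interval of positions, they attain their minimum at the same positions. They have the same binary shape if and only if, on every interval, the leftmost position of the minimum is the same.*

(b) *Fix words $u,w$ and an open interval $\Omega\subset\mathbb R$ containing none of their entries. For words $x$ with entries in $\Omega$, the planar (binary) shape of $(u,x,w)$ depends only on the planar (binary) shape of $x$.*

(c) *For $t\in\mathbb N^n$ put $t^\sharp_k=nt_k+k$. Then $t^\sharp$ has distinct entries and $\beta(t^\sharp)=\beta(t)$.*

*Proof.* The root of the shape records the positions, or the leftmost position, of the global minimum. This determines the data in (a) for every interval containing such a position. Every other interval lies in one of the pieces $t^i$. So (a) follows by induction. Parts (b) and (c) follow from (a). ∎

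Let $\mathcal T_n$ and $\mathcal Y_n$ be the spaces of functions $\mathbb N^n\to K$ that depend only on $\tau$, respectively only on $\beta$. By Lemma 1(a), $\mathcal Y_n\subset\mathcal T_n$. From now on $\mathcal S$ denotes either $\mathcal Y$ or $\mathcal T$, and "shape" has the corresponding meaning.

We identify a tree with the indicator function of the words of that shape. This identifies $K[Y_n]$ with $\mathcal Y_n$ and $K[T_n]$ with $\mathcal T_n$. The total grove $U_n$ is the constant function $1$, and $C_n$ is the indicator function of the constant words.

The *degree* of a function on $\mathbb N^n$ is $n$. For arbitrary functions define
$$
(f*g)(x,y)=f(x)g(y),\qquad
f\langle g_1,\dots,g_n\rangle(x_1,\dots,x_n)=f(\bar x_1,\dots,\bar x_n)\prod_{i=1}^n g_i(x_i),
$$
where $n=\deg f$ and $x_i$ is a word of length $\deg g_i$. Put
$$f\circ g=f\langle g,\dots,g\rangle,\qquad f\circ_i g=f\langle1,\dots,1,g,1,\dots,1\rangle\quad(g\text{ in place }i).$$
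The operation $\circ$ is associative. For $D\in\{U,C\}$ we have $D_a\circ D_b=D_{ab}$.

**Proposition 2.** *Loday's sum corresponds to $*$. Substituting $g_1,\dots,g_n$ into the universal expression of $f$ gives $f\langle g_1,\dots,g_n\rangle$. In particular, Loday's product corresponds to $\circ$, and $\mathcal S$ is closed under all these operations.*

*Proof.* Let $\xi,\eta$ be trees and let $x,y$ be words of lengths $\deg\xi,\deg\eta$. We claim that the shape of $(x,y)$ lies in $\xi\dashv\eta$, $\xi\perp\eta$ or $\xi\vdash\eta$ exactly when $x$ has shape $\xi$, $y$ has shape $\eta$, and respectively
$$\bar x<\bar y,\qquad \bar x=\bar y,\qquad \bar x>\bar y.$$
In the binary case the conditions for $\dashv$ and $\vdash$ are $\bar x\le\bar y$ and $\bar x>\bar y$. The claim implies the statement about $+$, which is trivial if one of the trees is $|$.

We use induction on the total degree. The shape of $(x,y)$ lies in $\xi\dashv\eta$ exactly when three conditions hold:

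- the minima of $(x,y)$ (in the binary case, the leftmost minimum) occupy the positions recorded by the root of $\xi$;
- the resulting pieces $x^0,\dots,x^{k-1}$ have shapes $\xi^0,\dots,\xi^{k-1}$;
- the last piece $(x^k,y)$ has its shape in $\xi^k+\eta$.

By induction, the last condition says that $x^k$ has shape $\xi^k$ and $y$ has shape $\eta$. This proves the claim for $\dashv$. For $\vdash$ and $\perp$, apply the same argument to the piece $(x,y^0)$, respectively $(x^k,y^0)$.

The minimum of a word is the minimum of its block minima. So for each operation $\diamond\in\{\dashv,\perp,\vdash\}$ the claim gives
$$(f\diamond f')\langle g_1,\dots,g_{n+n'}\rangle=f\langle g_1,\dots,g_n\rangle\diamond f'\langle g_{n+1},\dots,g_{n+n'}\rangle .$$
Also $1\langle g\rangle=g$. The statement about substitution follows for trees $f$ by induction, and for all $f$ by linearity. ∎

Call $f$ *shift-invariant* if $f(t+1)=f(t)$ for all $t$. Every element of $\mathcal S$ is shift-invariant. Hence substitutions of nonzero elements of $\mathcal S$ are nonzero, since each block can be shifted to have a prescribed minimum.

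Write $f\sim g$ if $f$ is a nonzero scalar multiple of $g$. Let $M$ be the set of nonzero elements of $\bigcup_{n\ge1}\mathcal S_n$ modulo $\sim$. All the operations descend to $M$, whose only element of degree one is $1$. For $K=\mathbb F_2$, $M$ is $\mathbb Y$ or $\mathbb T$.

If $W\neq0$ is shift-invariant, there is a word $v$ with $\bar v=0$ and $W(v)\ne0$. For any function $A$ of degree $n$,
$$
(A\circ W)(v+r_1,\dots,v+r_n)=A(r)\,W(v)^n.\tag{2}
$$
So $W$ can be cancelled on the right.

**Lemma 3.** *Let $f,g,A,W$ be arbitrary nonzero functions.*

(a) *If $f*g\in\mathcal S$, then $f,g\in\mathcal S$.*

(b) *If $W\in\mathcal S$ and $A\circ W\in\mathcal S$, then $A\in\mathcal S$.*

(c) *If $W$ is shift-invariant, $a\ge2$ and $C_a\circ W\in\mathcal S$, then $\mathcal S=\mathcal T$ and $W\in\mathcal T$.*

*Proof.* (a) Choose $y$ with $g(y)\neq0$. Since $f*g$ is shift-invariant, $g(y+L)\ne0$ for all $L\in\mathbb N$. If $x,x'$ have the same shape and $L$ is large, Lemma 1(b) gives $f(x)g(y+L)=f(x')g(y+L)$. So $f\in\mathcal S$. The same argument applies to $g$.

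(b) Put $\Phi=A\circ W$ and $t=(v+r_1,\dots,v+r_n)$, with $v$ as in (2). Fix an integer $L>\max v$. From $\Phi(Lt)=\Phi(t)$ we get $A(Lr)=A(r)$.

Consider an interval of positions in the word $(v+Lr_1,\dots,v+Lr_n)$. Among the blocks it meets, its minimum can be attained only in those with least $r_i$. Within those blocks, the positions of the minimum are determined by $v$. By Lemma 1(a), the planar shape of this word therefore depends only on $\tau(r)$. By (2), so does $A(Lr)=A(r)$. Thus $A\in\mathcal T$.

Now let $\mathcal S=\mathcal Y$. Each block of $t^\sharp$ has binary shape $\beta(v)$. The word $r'$ of block minima of $t^\sharp$ has its entries in the same relative order as $r^\sharp$. So $\Phi(t)=\Phi(t^\sharp)$ gives $A(r)=A(r')$. This value depends only on $\tau(r')=\beta(r)$.

(c) The function $G=C_a\circ W$ is nonzero and vanishes on words with distinct entries. By Lemma 1(c) it is not in $\mathcal Y$, so $\mathcal S=\mathcal T$.

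Let $y,y'$ have minimum $0$ and the same shape, and let $L>\max v$. The words $Ly$ and $Ly'$ have the same zero positions, and their nonzero entries exceed all entries of $v$. By Lemma 1(a), $(Ly,v,\dots,v)$ and $(Ly',v,\dots,v)$ have the same shape. Hence $W(Ly)=W(Ly')$.

Also $G(y,v,\dots,v)=G(Ly,Lv,\dots,Lv)$, that is,
$$W(y)W(v)^{a-1}=W(Ly)W(Lv)^{a-1}.$$
The same holds for $y'$. Therefore $W(y)=W(y')$. ∎

## 3. The equation $F\circ G=F'\circ G'$

**Theorem 4.** *Let $F,G,F',G'\in\mathcal S$ be nonzero with $F\circ G\sim F'\circ G'$. Write $\deg G=m=ad$ and $\deg G'=m'=bd$, where $\gcd(a,b)=1$.*

(i) *If $b=1$, there is $A\in\mathcal S$ with $G\sim A\circ G'$ and $F'\sim F\circ A$. The case $a=1$ is symmetric.*

(ii) *If $a,b\ge2$, there are $E,W\in\mathcal S$ and $D\in\{U,C\}$ with*
$$G\sim D_a\circ W,\qquad G'\sim D_b\circ W,\qquad F\sim E\circ D_b,\qquad F'\sim E\circ D_a .$$
*The case $D=C$ occurs only for $\mathcal S=\mathcal T$.*

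Put $\Phi=F\circ G$ and $N=\deg\Phi$. For a divisor $k$ of the length of a word, its *$k$-blocks* are the consecutive intervals of $k$ positions that partition it.

### Proof of (i)

Choose a word on which $\Phi$ is nonzero, and let $s$ be the minimum of its first $m$-block. Fix the other blocks. Let the first block $x=(y_1,\dots,y_a)$, with each $y_j$ of length $d$, vary subject to $\bar x=s$. Comparing the two expressions for $\Phi$ gives
$$G(x)=A(\bar y_1,\dots,\bar y_a)\prod_j G'(y_j)$$
for some function $A$ on words with minimum $s$. Extend $A$ by shift-invariance. Then $G=A\circ G'$, and $A\in\mathcal S$ by Lemma 3(b). Cancelling $G'$ gives $F'\sim F\circ A$. ∎

### Proof of (ii)

**Step 1: generating functions.** For $f\in\mathcal T_n$ put
$$\tilde f=\sum_{t\in\mathbb N^n,\ \bar t=0}f(t)\,q_1^{t_1}\cdots q_n^{t_n}.$$
Write $Q_I=\prod_{i\in I}q_i$. Consider the words with minimum $0$ whose level sets, in increasing order, are $S_1,\dots,S_k$. They all have the same shape, and the sum of their monomials is
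$$\prod_{j=2}^k\frac{Q_{V_j}}{1-Q_{V_j}},\qquad V_j=S_j\cup\dots\cup S_k.$$
So $\tilde f$ is a rational function whose denominator has nonzero constant term. It is nonzero if $f$ is.

Write $\varphi[I]$ for a rational function $\varphi$ evaluated at the variables indexed by an interval $I$. Let $B_1,\dots,B_n$ be the $m$-blocks. Subtracting from each block of a word its minimum gives
$$
\tilde\Phi=\tilde F(Q_{B_1},\dots,Q_{B_n})\prod_{i=1}^n\tilde G[B_i].\tag{3}
$$

For an irreducible $\pi\in K[q_1,\dots,q_N]$, let $\nu_\pi$ be the associated valuation. Call $\pi$ *proper* if it is not a scalar multiple of a variable. Call it *inner for a block $B$* if it is proper, involves only variables of $B$, and is not a polynomial in $Q_B$.

Let $R=K[Q_{B_1},\dots,Q_{B_n}]$. We claim that every proper irreducible factor of a nonzero element of $R$ lies in $R$. Indeed, $R$ consists of the polynomials that are homogeneous of degree $0$ for all the gradings $\deg_{q_j}-\deg_{q_k}$ with $j,k$ in a common block. A factor of a homogeneous polynomial is homogeneous. If its degree is nonzero, it is divisible by $q_j$ or $q_k$. This proves the claim.

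Now (3) has three consequences.

- **(V1)** If $\pi$ is proper and $\nu_\pi(\tilde\Phi)\neq0$, then $\pi\in R$ or $\pi$ involves only variables of one $m$-block.
- **(V2)** If $\pi$ is inner for an $m$-block $B$, then $\nu_\pi(\tilde\Phi)=\nu_\pi(\tilde G[B])$.
- **(V3)** If $j,k$ lie in an $m$-block $B$, then $\nu_{q_j}-\nu_{q_k}$ takes the same value on $\tilde\Phi$ and on $\tilde G[B]$.

The corresponding statements hold for $G'$ and the $m'$-blocks.

**Step 2: inner factors involve only one cell.** Call the $d$-blocks *cells*, and denote them $\Gamma_1,\dots,\Gamma_{N/d}$. Since $ab$ divides $N/d$, there are at least $b$ blocks of length $m$.

Let $\pi$ be inner for $B_1$ with $\nu_\pi(\tilde G)\ne0$. Suppose that $\pi$ involves at least two cells, the first being $\Gamma_j$. Choose $0\le i<b$ with $b\mid j+ia$, and let $\pi'$ be the translate of $\pi$ to $B_{i+1}$. By (V2), $\nu_{\pi'}(\tilde\Phi)\neq0$.

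The first cell involved in $\pi'$ is the last cell of an $m'$-block $B'$. Since $\pi'$ also involves a later cell, it is not confined to one $m'$-block. Since $b\ge2$, it involves some but not all variables of $B'$, so it is not a polynomial in the products over $m'$-blocks. This contradicts (V1) for $G'$.

Hence every inner factor of the numerator or denominator of $\tilde G$ involves only one cell. By symmetry the same holds for $\tilde G'$.

**Step 3: all cells carry the same factors.** Let $\pi\in K[z_1,\dots,z_d]$ be proper and irreducible. As $a,b\ge2$, the polynomial $\pi[\Gamma_j]$ is inner for both the $m$-block and the $m'$-block containing $\Gamma_j$. By (V2), $\nu_{\pi[\Gamma_j]}(\tilde\Phi)$ depends only on $j\bmod a$, and also only on $j\bmod b$. By the Chinese remainder theorem it is a constant $e_\pi$.

Next take the vector of valuations of $\tilde\Phi$ at the $d$ variables of $\Gamma_j$, and subtract its least entry from every entry. By (V3) and the same argument, the resulting vector $\alpha\in\mathbb N^d$ does not depend on $j$. Put
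$$h=z^\alpha\prod_\pi\pi^{e_\pi},$$
where $\pi$ runs over the proper irreducibles up to scalars. The product is finite. It is a power series, because $e_\pi<0$ only when $\pi$ has nonzero constant term.

By Step 2 and unique factorization of polynomials,
$$
\tilde G=\kappa\,c(Q_{B_1})\prod_{j=1}^aQ_{\Gamma_j}^{\lambda_j}\,h[\Gamma_j],\tag{4}
$$
where $\kappa\in K^\times$, $\lambda_j\in\mathbb N$, and $c$ is a rational function of one variable. The factor $c(Q_{B_1})$ collects the irreducible factors that are polynomials in $Q_{B_1}$. These have nonzero constant terms, since $Q_{B_1}$ is reducible. So we may assume $c(0)=1$.

There is an analogous formula for $\tilde G'$ **with the same $h$**.

**Step 4: total groves or corollas.** Write
$$h=\sum_yH(y)z^y,\qquad 1/c(Q)=\sum_{s\ge0}\gamma_sQ^s,\qquad\gamma_0=1.$$
Put $H_j(y)=H(y-\lambda_j)$ if $\bar y\ge\lambda_j$, and $H_j(y)=0$ otherwise. Divide (4) by $c(Q_{B_1})$ and compare coefficients. Since $G$ is shift-invariant, we obtain
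$$
\gamma_{\bar x}\,G(x)=\kappa\prod_{j=1}^aH_j(y_j)\qquad\text{for all }x=(y_1,\dots,y_a)\in(\mathbb N^d)^a.\tag{5}
$$
As $G$ is nonzero on some word with minimum $0$, there is an index $i$ with $\lambda_i=0$.

*Case 1: $H(y)=0$ whenever $\bar y>0$.* If $\bar x=0$ and $G(x)\neq0$, then (5) forces $\bar y_j=\lambda_j$ for all $j$. Apply this to one such $x$ and to $2x$, which has the same shape. It follows that all $\lambda_j=0$.

Put $W(y)=H(y-\bar y)$. By (5), $G=\kappa\,C_a\circ W$ on words with minimum $0$, and hence everywhere. By Lemma 3(c), $\mathcal S=\mathcal T$ and $W\in\mathcal T$.

*Case 2: $H(u)\ne0$ for some $u$ with $s=\bar u>0$.* The word $x=(u+\lambda_1,\dots,u+\lambda_a)$ has minimum $s$. So (5) gives $\gamma_s\ne0$ and $G(x)\neq0$. Put $v=u-s$. Applying (5) to $x-s$ gives $H(v)\neq0$.

Fix $j\ne i$. For $y\in\mathbb N^d$, let $x(y)$ be the word $x-s$ with its $j$th cell replaced by $y$. Its minimum is $0$, because its $i$th cell is $v$. Applying (5) to $x(y)$ and to $x(y)+s$ gives
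$$
G(x(y))=\kappa H(v)^{a-1}H_j(y),\qquad \gamma_s\,G(x(y))=\kappa H(u)^{a-1}H_j(y+s).
$$
Thus $H_j(y+s)=\rho H_j(y)$ for a constant $\rho\ne0$ independent of $y$.

For large $r$ the shape of $x(y+r)$ does not depend on $r$. So each sequence $r\mapsto H_j(y+r)$ is eventually constant. Taking $y$ with $H_j(y)\ne0$ shows that $\rho=1$. Each of these sequences is then periodic as well as eventually constant, so it is constant.

Therefore $H_j$ is shift-invariant and nonzero, which forces $\lambda_j=0$. So all $\lambda_j$ vanish and, since $a\ge2$, $H$ is shift-invariant. Put $W=H$. By (5) and shift-invariance,
$$G=\kappa\,W*\dots*W=\kappa\,U_a\circ W.$$
By Lemma 3(a), $W\in\mathcal S$.

Both the case distinction and the function $W$ depend only on $h$. The same argument for $G'$ therefore gives
$$G\sim D_a\circ W,\qquad G'\sim D_b\circ W$$
with the same $D$ and $W$.

**Step 5: the left factors.** Cancelling $W$ gives $\Psi:=F\circ D_a\sim F'\circ D_b$. Since $\gcd(a,b)=1$, two adjacent positions in one $ab$-block lie in a common $a$-block or a common $b$-block.

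If $D=C$, it follows that $\Psi(t)=0$ unless $t$ is constant on each $ab$-block. If $D=U$, it follows that $\Psi(t)$ is unchanged when two adjacent entries of an $ab$-block are both replaced by their minimum. By repeating this, we can replace every entry by the minimum of its $ab$-block.

In both cases $\Psi=E\circ D_{ab}$, where $E(r)$ is the value of $\Psi$ on the word obtained by repeating each entry of $r$ exactly $ab$ times. By Lemma 3(b), $E\in\mathcal S$. Finally $D_{ab}=D_b\circ D_a=D_a\circ D_b$, so cancellation gives $F\sim E\circ D_b$ and $F'\sim E\circ D_a$. ∎

## 4. Proof of Theorem A

We work in $M$. Prime factorizations exist because degree is multiplicative. The element $D_n$ is prime exactly when $n$ is a prime number.

We use induction on the degree. Write two prime factorizations of an element other than $1$ as $F\circ G=F'\circ G'$, where $G,G'$ are the last prime factors. Apply Theorem 4.

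In case (i), say $G=A\circ G'$. Primality gives $A=1$. So $G=G'$ and $F=F'$, and induction applies.

In case (ii), primality gives $W=1$. So $G=D_a$ and $G'=D_b$ with $a,b$ prime, while $F=E\circ D_b$ and $F'=E\circ D_a$. Fix a prime factorization $\mathbf e$ of $E$, empty if $E=1$. By induction, the two given factorizations are connected to $(\mathbf e,D_b,D_a)$ and $(\mathbf e,D_a,D_b)$ respectively. These differ by one exchange.

This gives a presentation of the monoid $M$, and it is the standard presentation of the stated free product. ∎

**Corollary 5.** *A grove has more than one ordered prime factorization if and only if it equals $E\times D_{p\ell}\times W$ for some groves $E,W$ and distinct prime numbers $p,\ell$. Here $D=U$ in the binary case, and $D\in\{U,C\}$ in the planar case.*

In particular, it is not enough to exclude the total groves from Loday's conjecture. For a tree $\xi$ of degree 2, the grove $\xi\times U_6$ is not total and has two prime factorizations.

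**Corollary 6.** *Let $g(n)$ be the number of groves of degree $n$, let $g^{-1}$ be the Dirichlet inverse of $g$, and let $\mu$ be the Möbius function. Put $\varepsilon=1$ for binary groves and $\varepsilon=2$ for planar groves. For composite $n$, the number of prime groves of degree $n$ is*
$$\varepsilon\mu(n)-g^{-1}(n).$$

*Proof.* Let $Z$ and $Z_i$ be the formal Dirichlet series counting, by degree, a free product and its factors. The series $R_i$ of reduced words starting in factor $i$ satisfies $R_i=(Z_i-1)(Z-R_i)$, and $Z=1+\sum_i R_i$. Hence $1/Z-1=\sum_i(1/Z_i-1)$.

By Theorem A this reads $1/Z-1=\varepsilon(1/\zeta-1)-P$, where $P$ counts the primes not of the form $D_p$. Compare coefficients. ∎

## 5. Proof of Theorem B

**Lemma 7.** *The semigroup $(M,*)$ is free on its additively irreducible elements.*

*Proof.* Decompositions exist by induction on the degree. Suppose $f*g\sim f'*g'$, where $f,f'$ are additively irreducible and $\deg f\le\deg f'$. Fix the last $\deg g'$ entries at a word where $g'\neq0$.

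If $\deg f<\deg f'$, we get $f'=f*k$ for some function $k$. Then $k\in\mathcal S$ by Lemma 3(a), a contradiction. So the degrees are equal, $f\sim f'$ and $g\sim g'$. Conclude by induction. ∎

In the binary case this lemma can also be derived from the freeness of the Loday–Ronco associative algebra [LR].

**Lemma 8.** *If $F\in M$ is additively irreducible of degree at least 2, then $F\circ G$ is additively irreducible for every $G\in M$.*

*Proof.* Suppose $\Phi=F\circ G=f*g$ with $f,g\in\mathcal S$. We first show that $\Phi$ splits as a $*$-product of two functions at a boundary between blocks of length $\deg G$.

Suppose the given cut lies inside a block. There are at least two blocks, so this block is not the first or is not the last. We treat the first alternative; the other is its mirror image. Write words as $(x,y,z,w)$, where $(y,z)$ is the block in question, $x,y,z$ are nonempty, and
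$$\Phi(x,y,z,w)=f(x,y)\,g(z,w).$$

Fix $(z,w)$ with $g(z,w)\ne0$. When $\bar y\ge\bar z$, the minimum of the block is the constant $\bar z$. In this range, the formula for $F\circ G$ shows that $f(x,y)$ is a function of $x$ times a function of $y$.

Since $f$ is shift-invariant, every $2\times2$ minor of the matrix $(f(x,y))_{x,y}$ can be shifted into this range, and so vanishes. Thus the matrix has rank one, and $\Phi$ splits after $x$.

A splitting of $\Phi$ at a block boundary gives $F=F_1*F_2$ by (2). By Lemma 3(a), $F_1,F_2\in\mathcal S$. This is a contradiction. ∎

*Proof of Theorem B.* The first assertion is Lemma 7.

Let $\mathsf F$ be the near-semiring generated by symbols for the atoms of $M$. In the binary case impose no relations. In the planar case impose $C_p\times C_\ell=C_\ell\times C_p$. This makes sense because $C_p$ is an atom: it has prime degree, and any $f*g\in M$ is nonzero on some nonconstant word.

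The evaluation map $\mathrm{ev}:\mathsf F\to M$ is onto, by induction on the degree. We prove that it is injective.

Call $1$ and the elements $P\times w$, with $P$ an atom and $w\in\mathsf F$, *terms*. The set of finite sums of terms contains the generators and $1$. By distributivity it is closed under both operations, so it is all of $\mathsf F$. By Lemma 8, every term evaluates to an additively irreducible element.

Suppose $\mathrm{ev}(u)=\mathrm{ev}(u')$. We show $u=u'$ by induction on the degree of this value. By Lemma 7 we may assume that $u,u'$ are terms. In degree one, both equal $1$. Otherwise $u=P\times w$ and $u'=P'\times w'$, and we apply Theorem 4 to
$$P\circ\mathrm{ev}(w)=P'\circ\mathrm{ev}(w').$$

In case (i), say $P'=P\circ A$. Primality gives $A=1$. So $P=P'$ and $\mathrm{ev}(w)=\mathrm{ev}(w')$. By induction $w=w'$.

In case (ii), primality gives $E=1$, so $P=D_b$ and $P'=D_a$ with $a,b$ prime. Since $U_b$ is a sum, we have $D=C$, and we are in the planar case. Choose $z\in\mathsf F$ with $\mathrm{ev}(z)=W$. By induction, $w=C_a\times z$ and $w'=C_b\times z$. Therefore
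$$u=C_b\times C_a\times z=C_a\times C_b\times z=u'.\qquad∎$$

## 6. Proof of Theorem C

In this section $\mathcal S=\mathcal Y$, and we evaluate elements of $\mathcal Y$ on real words through their shapes. By Lemma 1(c), an identity in $\mathcal Y$ need only be checked on words with distinct entries.

For a nonempty interval $I$ of positions, let $t_I$ be the corresponding subword of $t$. Let $t/I$ be the word obtained by replacing this subword by its minimum. Call $I$ a *module* of a nonzero $\Phi\in\mathcal Y_n$ if
$$\Phi(t)=\Psi(t/I)\,G(t_I)\qquad\text{with }\Psi,G\in\mathcal Y.$$
Equivalently, $\Phi=\Psi\circ_iG$ with $G$ occupying $I$.

Fixing $t/I$ at a point where $\Psi\ne0$ shows that $G$, and then $\Psi$, is unique up to a scalar. Denote their classes by $\Phi|I$ and $\Phi/I$. A module of $\Phi|I$ is a module of $\Phi$. An indecomposable element has no modules other than singletons and the full interval.

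**Lemma 9.** *Let $I,J$ be modules of $\Phi$, say $\Phi(t)=\Psi(t/I)G(t_I)=\Psi'(t/J)G'(t_J)$.*

(a) *If $I\cap J\ne\emptyset$, then $I\cap J$ is a module of $\Phi|I$.*

(b) *If $I\cap J=\emptyset$, then $\Phi(t)=\Theta(t/I/J)\,G(t_I)\,G'(t_J)$ for some $\Theta\in\mathcal Y$.*

(c) *If $I$ and $J$ meet and neither contains the other, then $I\setminus J$, $J\setminus I$ and $I\cup J$ are modules of $\Phi$.*

*Proof.* (a) Choose a word $r$ with distinct entries and $\Psi(r)\neq0$. Let $\Omega$ be an open interval containing the entry of $r$ that stands for $I$, and no other entry. Let $t$ agree with $r$ outside $I$, and let $x=t_I$ vary with entries in $\Omega$. Then $\Phi(t)=\Psi(r)G(x)$. By Lemma 1(b), $G'(t_J)=g(x_{I\cap J})$ for some $g\in\mathcal Y$.

If some entry at a position of $J\setminus I$ lies below $\Omega$, then $t/J$ consists of fixed entries and the consecutive subword $x_{I\setminus J}$, possibly empty. Otherwise $t/J$ consists of fixed entries and the consecutive subword $x/(I\cap J)$. In both cases Lemma 1 gives $\Psi'(t/J)=f(x/(I\cap J))$ for some $f\in\mathcal Y$. Hence
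$$\Psi(r)\,G(x)=f(x/(I\cap J))\,g(x_{I\cap J}).$$
This holds for all $x$ with entries in $\Omega$, and so for all $x$.

(b) Fix a word $v$ with distinct entries and $G(v)\neq0$. Let $r$ be a word with distinct entries, one of which, $\rho$, stands for $I$. Let $r[v]$ be obtained by replacing $\rho$ by the word $\rho+\epsilon v$, with $\epsilon>0$ sufficiently small. By Lemma 1(a), the shape of $r[v]$ depends only on that of $r$. We have
$$\Psi(r)\,G(v)=\Phi(r[v])=\Psi'\big((r/J)[v]\big)\,G'(r_J).$$
So we can define $\Theta$ on words $w$ with distinct entries by $\Theta(w)=\Psi'(w[v])/G(v)$.

(c) Chapoton ([C1]; in this form, [C2, §§2–3]) constructed linear maps $\theta$ on the spaces $\mathbb Q[Y_n]$ such that $\theta^{n+1}=\mathrm{id}$ in degree $n$ and
$$\theta(f\circ_ig)=\theta(f)\circ_{i-1}g\quad(i\ge2),\qquad \theta(f\circ_1g)=-\theta(g)\circ_{\deg g}\theta(f).$$
They have integer matrices in degrees 1 and 2. Every tree of higher degree is a composite of trees of degree 2, so $\theta$ preserves $\mathbb Z[Y_n]$. The maps and the identities therefore exist over every field.

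Represent the interval $\{i+1,\dots,j\}$ by the chord $\{i,j\}$ of a polygon with vertices $0,\dots,n$. The identities show that rotation by $-1$ sends modules of $\Phi$ to modules of $\theta\Phi$. Since $\theta^{n+1}=\mathrm{id}$, it is a bijection between them.

The intervals $I,J$ correspond to crossing chords $\{i,k\}$ and $\{j,l\}$ with $i<j<k<l$. By (a), the side $\{j,k\}$ joining the two middle vertices of this quadrilateral is a module. Any of the four sides can be rotated into this position, so all four are modules. They represent $I\cap J$, $I\setminus J$, $J\setminus I$ and $I\cup J$. ∎

*Proof of Theorem C.* The indecomposables generate $M$, by induction on the degree. An *expression* is an element of the free set operad on the indecomposables. Let $\equiv$ be the congruence generated by (1).

We show by induction on $n$ that two expressions $e,e'$ with the same value $\Phi$ of degree $n$ are congruent. The case $n=1$ is trivial. For $\Psi$ of degree less than $n$, write $[\Psi]$ for any expression of $\Psi$. By induction it is well defined modulo $\equiv$.

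In each of $e$ and $e'$, choose a vertex all of whose inputs are leaves. Let $G,G'$ be the labels of these vertices, and let $I,J$ be the intervals they occupy. Then $I,J$ are modules of size at least 2, and
$$e\equiv[\Phi/I]\circ_iG,\qquad e'\equiv[\Phi/J]\circ_jG',$$
where $i=\min I$ and $j=\min J$.

If one of $I,J$ contains the other, Lemma 9(a) and indecomposability give $I=J$. Then $G=G'$ and $e\equiv e'$.

If $I,J$ are disjoint, Lemma 9(b) shows that both expressions are congruent to $[\Theta]$ with $G$ and $G'$ grafted on.

In the remaining case, assume $i<j$. By Lemma 9(a) and (c), each of $I\setminus J$, $I\cap J$ and $J\setminus I$ is a module of $G$ or $G'$ other than the full interval. So each is a singleton, and $S=I\cup J$ is a module of size 3. By Lemma 9(a),
$$\Xi:=\Phi|S=P\circ_1G=P'\circ_2G'\tag{6}$$
with $P,P'$ of degree 2. Consequently
$$e\equiv[\Phi/S]\circ_i(P\circ_1G),\qquad e'\equiv[\Phi/S]\circ_i(P'\circ_2G').$$
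It remains to show that (6) is one of the relations (1).

Choose representatives for which (6) is an equality of functions. Put $p_1=P(0,1)$ and $p_2=P(1,0)$, and define $g_k,p_k',g_k'$ likewise. Evaluate (6) on the words $012$, $021$, $102$, $120$, $210$, which represent the five shapes. We find that $\Xi$ takes a value $\xi_k$ depending only on the position $k$ of the minimum, where
$$
\xi_1=p_1g_1=p_1'g_1'=p_1'g_2',\qquad
\xi_2=p_1g_2=p_2'g_1',\qquad
\xi_3=p_2g_1=p_2g_2=p_2'g_2'.
$$
If $\xi_1\neq0$, then $g_1'=g_2'$, so $\xi_2=\xi_3$. If $\xi_3\ne0$, then $g_1=g_2$, so $\xi_1=\xi_2$. Hence $(\xi_1,\xi_2,\xi_3)$ is proportional to one of
$$(1,0,0),\qquad(0,1,0),\qquad(0,0,1),\qquad(1,1,1).$$
These are the values of the four relations (1). Since $\Xi$ determines $P,G,P',G'$ in $M$, equation (6) is one of those relations. ∎

**Remark.** The planar analogue of Theorem C is false: relations among operations of degree 2 do not suffice for $\mathbb T$. Let $G$ be the planar grove defined by the condition
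$$t_3<t_1<t_2\quad\text{or}\quad t_2=t_3<t_1.$$
We have $G(1,2,0)=G(1,0,0)=1$ and $G(0,1,0)=G(2,1,0)=0$. These values show that neither $\{1,2\}$ nor $\{2,3\}$ is a module, so $G$ is indecomposable. Yet $C_2\circ_1G=G\circ_3C_2$.
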